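\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ss}{{\mathbb S}}
\newcommand{\bcal}{\mathcal{B}}
\newcommand{\gcal}{\mathcal{G}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\def\phi{\varphi}

\begin{document}
\title[Ladder sums by Fourier inversion]{Ladder sums for restrictions of eigenfunctions by Fourier inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article gives a short proof of the theorem of Wyman, Xi and Zelditch on ladder sums of Fourier coefficients of Laplace eigenfunctions restricted to a submanifold $H\subset M$. The smoothed sums are integrals of the product of the wave kernels of $M$ and $H$. Near the diagonal, the phase of this product is a pairing $z\cdot\Theta$, where $z$ collects the time and space variables and $\Theta$ is a submersion in the frequency variables. The asymptotics and their leading coefficient then follow from Fourier inversion. The calculus of clean compositions is not used, and the cleanliness hypothesis is removed. The same computation gives the asymptotics for sharp windows whenever the initial directions of the non-trivial bi-angles have measure zero.
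\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $M$ be a closed Riemannian manifold of dimension $n$, and let $H\subset M$ be a closed embedded submanifold of dimension $1\le d\le n-1$, with the induced metric. Fix orthonormal bases $\{\phi_j\}$ of $L^2(M)$ and $\{e_k\}$ of $L^2(H)$ such that
$$-\Delta_M\phi_j=\lambda_j^2\phi_j,\qquad -\Delta_He_k=\mu_k^2e_k,\qquad \lambda_j,\mu_k\ge0 .$$
The Fourier coefficients of $\phi_j|_H$ are the numbers
$$a_{jk}:=\int_H\phi_j\overline{e_k}\,dV_H .$$
For fixed $k$, the mean size of $|a_{jk}|^2$ is described by Zelditch's Kuznecov formula \cite{Zel92}. Wyman, Xi and Zelditch \cite{WXZ20,WXZ22} found the mean size when $\mu_k$ grows in proportion to $\lambda_j$. Our purpose is to derive the main theorem of \cite{WXZ22} directly from two standard facts about the wave kernel of a single manifold: its wave front set and its small time parametrix.

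\subsection{Kuznecov-Weyl sums}
Fix $0<c<1$. For a bounded function $\psi$ on $\R$, the ladder sum of slope $c$ is
$$N^c_{\psi,H}(\lambda):=\sum_{j:\lambda_j\le\lambda}\ \sum_k\psi(\mu_k-c\lambda_j)\,|a_{jk}|^2 .$$
We write $\hat\psi(s)=\int\psi(u)e^{-isu}du$, and denote by $\bcal$ the space of real, even Schwartz functions with $\hat\psi\in C_0^\infty(\R)$. For these functions $\hat\psi$ is also real.

\begin{theorem}\label{main}
Let $0<c<1$. Let $\psi\in\bcal$ be non-negative and admissible in the sense of Definition \ref{ADM}. Then, as $\lambda\to\infty$,
$$N^c_{\psi,H}(\lambda)=\frac{\Omega}{n-1}\,\hat\psi(0)\,\lambda^{n-1}+O(\lambda^{n-2}),$$
where, with the convention $|\Ss^0|=2$,
$$\Omega:=(2\pi)^{-n}\,|\Ss^{d-1}|\,|\Ss^{n-d-1}|\;c^{d-1}(1-c^2)^{\frac{n-d-2}{2}}\,\Vol(H).$$
\end{theorem}

Admissibility is exactly the condition on $\supp\hat\psi$ in \cite[Definition 1.11]{WXZ22}. Thus Theorem \ref{main} is \cite[Theorem 1.1]{WXZ22}, with the universal constant made explicit and the cleanliness hypothesis omitted.

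\subsection{Geometric objects}
We identify vectors and covectors by the metric. For $X=M$ or $H$, let $G_X^t$ be the Hamiltonian flow of $|\xi|$ on $T^*X\setminus0$. For $y\in H$, let $\pi_H:T_yM\to T_yH$ be the orthogonal projection. The compact manifold
$$S^c_HM:=\{(y,\xi):\ y\in H,\ |\xi|=1,\ |\pi_H\xi|=c\}$$
is parametrized by $\xi=cu+\sqrt{1-c^2}\,\nu$, with $u$ a unit tangent vector and $\nu$ a unit normal vector to $H$. The constant $\Omega$ is the total mass of the measure
\begin{equation}\label{omega}
d\omega:=(2\pi)^{-n}c^{d-1}(1-c^2)^{\frac{n-d-2}{2}}\,du\,d\nu\,dV_H(y)
\end{equation}
on $S^c_HM$. Following \cite{WXZ22}, we say that $\zeta\in S^c_HM$ is the initial direction of a \emph{$(c,s,t)$ bi-angle} if $G_M^{t+cs}\zeta$ lies over $H$ and
\begin{equation}\label{EQ}
\pi_H\,G_M^{t+cs}\zeta=G_H^s\,\pi_H\zeta .
\end{equation}
The bi-angle runs from the foot point of $\zeta$ to that of $G_M^{t+cs}\zeta$. The solutions $(s,t,\zeta)$ form a closed set $\gcal_c\subset\R^2\times S^c_HM$.

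\begin{definition}\label{ADM}
A function $\psi\in\bcal$ is admissible if there is no $(c,s,0)$ bi-angle with $s\in\supp\hat\psi\setminus\{0\}$.
\end{definition}

This holds whenever $\supp\hat\psi$ lies in a short enough interval around $0$. Indeed, for small $s\neq0$ both legs of a $(c,s,0)$ bi-angle would be minimizing, so its endpoints would satisfy $\dist_M=c|s|$ and $\dist_H=|s|$. But $\dist_M/\dist_H\to1$ uniformly as $\dist_H\to0$.

\subsection{Sharp-sharp asymptotics}
Write $N^c_{\epsilon,H}$ for the ladder sum with $\psi={\bf 1}_{[-\epsilon,\epsilon]}$. A short additional argument gives its asymptotics as well.

\begin{theorem}\label{sharp}
Let $0<c<1$, and assume that the initial directions of the $(c,s,0)$ bi-angles with $s\ne0$ form a set of $\omega$-measure zero. Then for every $\epsilon>0$,
$$N^c_{\epsilon,H}(\lambda)=\frac{2\epsilon\,\Omega}{n-1}\,\lambda^{n-1}+o(\lambda^{n-1}).$$
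\end{theorem}

This contains \cite[Theorem 1.22]{WXZ22}. There the set $\gcal_c\cap\{t=0\}$ is assumed to be clean, and its components with $s\neq0$ to have dimension less than $\dim S^c_HM$. These components are countably many manifolds, and each projects to a null set in $S^c_HM$.

\subsection{Outline of the proof of Theorem \ref{main}}
As usual, we first smooth the sum in $\lambda$. By a \emph{mollifier} we mean a function $\rho\in\bcal$ with $\rho\ge0$, $\rho(0)>0$ and $\int\rho=1$. Mollifiers exist with $\supp\hat\rho$ in any given neighborhood of $0$: take a multiple of $\hat\beta^{\,2}$, where $\beta\ge0$ is a narrow even bump function. Put
$$N^c_{\psi,\rho,H}(\lambda):=\rho*dN^c_{\psi,H}(\lambda)=\sum_{j,k}\rho(\lambda-\lambda_j)\,\psi(\mu_k-c\lambda_j)\,|a_{jk}|^2 .$$

\begin{theorem}\label{smooth}
Let $\psi\in\bcal$ be admissible. There is $t_0>0$ such that, for every mollifier $\rho$ with $\supp\hat\rho\subset(-t_0,t_0)$,
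$$N^c_{\psi,\rho,H}(\lambda)=\Omega\,\hat\psi(0)\,\lambda^{n-2}+O(\lambda^{n-4}).$$
\end{theorem}

In Section \ref{REDSECT} we write $N^c_{\psi,\rho,H}$ as an integral over $\R^2\times H\times H$ and localize it near $t=s=0$, $x=y$. In Section \ref{LOCSECT} we put $x=\exp^H_yv$ and observe that the phase has the form $z\cdot\Theta$, where $z=(t,s,v)$. The condition $0<c<1$ makes $\Theta$ a submersion in the frequency variables near its zero set. Taking $\theta=\Theta$ as a variable of integration leaves $\iint e^{i\lambda z\cdot\theta}F(z,\theta)\,dz\,d\theta$, which is evaluated by Fourier inversion. The term of order $\lambda^{n-3}$ is purely imaginary and the sum is real, so that term vanishes. This matters when $n=2$, where an error $O(\lambda^{n-3})$ would integrate to a logarithm. Section \ref{TAUBSECT} removes $\rho$ and completes the proof. Section \ref{SHARPSECT} is needed only for Theorem \ref{sharp}.

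\subsection{Related results}
The proof in \cite{WXZ22} constructs a ladder propagator on $M\times H$ as a Fourier integral operator. It cuts away the tangential and conormal directions, and follows the operator through a restriction, a diagonal pullback and a pushforward, keeping track of cleanliness, excess and order. The leading coefficient comes from the half-density computation in \cite{WXZ20}. As noted in \cite{WXZ22}, the smoothed asymptotics can also be deduced from \cite[Theorem 1.4]{WXZ20}. That theorem is for test functions of small Fourier support, has remainder $O(\lambda^{n-3})$, and again rests on the symbol calculus of clean compositions. We use no result from either paper. The bi-angle equation and the plan of smoothing and then applying a Tauberian lemma are taken from \cite{WXZ22}, and the description of $\Omega$ as a Leray volume is due to \cite{WXZ20}.

The closest work in method is Zelditch's study \cite{Zel22} of the edge case $c=1$ with $H$ totally geodesic. He inserts parametrices into the same product of wave kernels, and is led to a degenerate model integral. The wave kernel method goes back to \cite{Ho68,DG75}. Our factorization of the phase is Kuranishi's trick for changing variables in a pseudodifferential operator \cite[Section 2.1]{Ho71}. Taking real parts replaces the parity argument of \cite{DG75} and \cite[Section 5.3]{WXZ22}. The removal of a null set of directions by a pseudodifferential cutoff in Section \ref{SHARPSECT} follows Ivrii \cite{Iv80} and Sogge-Zelditch \cite{SZ02}. See Wyman-Xi \cite{WX23} for results of this kind on Kuznecov sums.

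\section{Reduction to the diagonal of $H\times H$}\label{REDSECT}

\subsection{The product of the wave kernels}
For a closed Riemannian manifold $X$, let $U_X(t,x,y)$ be the kernel of $e^{-it\sqrt{-\Delta_X}}$. By \cite[Theorem 1.1]{DG75},
\begin{equation}\label{WFU}
\WF(U_X)\subset\{(t,x,y;\,-|\xi|,\xi_1,-\xi):\ \xi\ne0,\ (x,\xi_1)=G_X^t(y,\xi)\}.
\end{equation}
We also use the basic rules for wave front sets \cite[Theorems 8.2.4 and 8.2.9]{HoI}. A singular covector of a tensor product is a singular covector of one factor, or a sum of one from each. A distribution with no singular covector conormal to a submanifold can be restricted to that submanifold, and the singular covectors of the restriction are restrictions of singular covectors.

Consider $U_M(t+cs,x,y)\,\overline{U_H(s,x',y')}$ on $\R^2\times M^2\times H^2$. The $(t,s)$-component of a singular covector is $(-|\xi|,\,|\eta|-c|\xi|)$ with $(\xi,\eta)\ne0$, so it never vanishes. We may therefore restrict to $x=x'$, $y=y'$ and define
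$$K(t,s,x,y):=U_M(t+cs,x,y)\,\overline{U_H(s,x,y)}\in\mathcal D'(\R^2\times H\times H).$$
For the same reason, integration against a test function of $(t,s)$ gives a smooth function of the space variables, and commutes with the restriction. For $f\in C_0^\infty(\R^2\times H\times H)$, put
$$I(\lambda;f):=(2\pi)^{-2}\langle K,\,e^{it\lambda}f\rangle .$$
If $f=\hat\rho(t)\hat\psi(s)$, the integration in $(t,s)$ produces the uniformly convergent series
$$\sum_{j,k}\rho(\lambda-\lambda_j)\,\psi(\mu_k-c\lambda_j)\,\phi_j(x)\overline{\phi_j(y)}\;\overline{e_k(x)}e_k(y).$$
Integrating over $H\times H$, we obtain
\begin{equation}\label{TRACE}
N^c_{\psi,\rho,H}(\lambda)=I\big(\lambda;\hat\rho(t)\hat\psi(s)\big).
\end{equation}

\begin{lemma}\label{WFLEM}
Suppose that there is no $(t,s,x,y)\in\supp f$ for which a $(c,s,t)$ bi-angle runs from $y$ to $x$. Then $I(\lambda;f)=O(\lambda^{-\infty})$ as $\lambda\to+\infty$. The same bound holds for every $f$ if either factor of $K$ is replaced by a smooth function.
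\end{lemma}

\begin{proof}
In local coordinates, $I(\lambda;f)$ is the Fourier transform of a cutoff of $K$ at the point $\lambda(-1,0,0,0)$. So it suffices to show that $(-1,0,0,0)$ is not a singular covector of $K$ over $\supp f$. By \eqref{WFU}, every singular covector at $(t,s,x,y)$ has the form
$$\big(-|\xi|,\ |\eta|-c|\xi|,\ \pi_H\xi_1-\eta_1,\ \eta-\pi_H\xi\big).$$
Here either $(x,\xi_1)=G_M^{t+cs}(y,\xi)$ or $\xi=\xi_1=0$, and either $(x,\eta_1)=G_H^s(y,\eta)$ or $\eta=\eta_1=0$. If this covector equals $(-1,0,0,0)$, then $|\xi|=1$, $|\eta|=c$, $\eta=\pi_H\xi$ and $\eta_1=\pi_H\xi_1$. This is the bi-angle equation \eqref{EQ} for $\zeta=(y,\xi)$. If one factor is smooth, then $\xi=0$ or $\eta=0$, and there is no solution.
\end{proof}

\subsection{Localization}
Let $\psi$ be admissible. Let $\delta>0$ be a small number, to be fixed in Section \ref{LOCSECT} in terms of $(M,H,c)$. Choose a real $\kappa\in C_0^\infty(-\delta,\delta)$ equal to $1$ near $0$. By admissibility, a $(c,s,0)$ bi-angle from $y$ to $x$ with $s\in\supp\hat\psi$ has $s=0$, and hence $x=y$. So no $(c,s,0)$ bi-angle has $(s,x,y)$ in the support of
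$$\hat\psi(s)\big[1-\kappa(s)\kappa(\dist_H(x,y))\big].$$
This support and $S^c_HM$ are compact, and $\gcal_c$ is closed. Hence there is $t_0\in(0,\delta)$ such that the same is true of all $(c,s,t)$ bi-angles with $|t|<t_0$. If $\supp\hat\rho\subset(-t_0,t_0)$, then \eqref{TRACE} and Lemma \ref{WFLEM} give
\begin{equation}\label{LOC}
N^c_{\psi,\rho,H}(\lambda)=I(\lambda;f_0)+O(\lambda^{-\infty}),\qquad f_0:=\hat\rho(t)\hat\psi(s)\kappa(s)\kappa(\dist_H(x,y)).
\end{equation}
Note that $f_0$ is real.

\section{Asymptotics of $N^c_{\psi,\rho,H}(\lambda)$: Proof of Theorem \ref{smooth}}\label{LOCSECT}

\subsection{The phase is a pairing}
We quote the small time parametrix from \cite[Proposition 8]{CH15}. For small $t$ and small $w\in T_yX$, modulo a smooth function,
\begin{equation}\label{PAR}
U_X(t,\exp_yw,y)=(2\pi)^{-\dim X}\int_{T_yX}e^{i\langle w,\xi\rangle-it|\xi|}\,p_X(t,y,w,\xi)\,d\xi .
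\end{equation}
The amplitude is $p_X=J_X(y,w)^{-1/2}A(t,y,\xi)$, where $J_X$ is the volume density in normal coordinates at $y$, $A-1$ is a symbol of order $-1$, and $A(0,y,\xi)=1$. (On a circle, Poisson summation gives \eqref{PAR} with $p_X=1$.) We need only the properties
\begin{equation}\label{AMP}
p_X\in S^0,\qquad \im p_X\in S^{-1},\qquad p_X(0,y,0,\xi)=1 .
\end{equation}

Fix $y\in H$. Using a local orthonormal frame, identify $T_yM$ with $\R^d\times\R^{n-d}$ and $T_yH$ with the first factor, and write $\xi=(\xi',\xi'')$. Finitely many frames cover $H$, and all estimates below are uniform in $y$. For small $v\in\R^d$, put
$$x=\exp_y^Hv,\qquad E(v):=(\exp_y^M)^{-1}(x).$$
Then $E(0)=0$, and $dE(0)$ is the inclusion of $\R^d$ in $\R^n$. Therefore
$$E(v)=L(v)v,\qquad\text{where}\quad L(v):=\int_0^1dE(rv)\,dr\quad\text{and}\quad L(0)^T\xi=\xi' .$$

Insert \eqref{PAR} for both factors of $K$ in $I(\lambda;f_0)$. The smooth remainders contribute $O(\lambda^{-\infty})$ by Lemma \ref{WFLEM}. Rescale both frequency variables by $\lambda$, and write $z=(t,s,v)\in\R^{d+2}$. Then \eqref{LOC} becomes
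\begin{equation}\label{OSC}
N^c_{\psi,\rho,H}(\lambda)=\frac{\lambda^{n+d}}{(2\pi)^{n+d+2}}\int_H\int_{\R^{n+d}}\int_{\R^{d+2}}e^{i\lambda\Phi}\,q_\lambda\;dz\,d\xi\,d\eta\,dV_H(y)+O(\lambda^{-\infty}),
\end{equation}
with the $z$-integral taken first. The amplitude and phase are
\begin{align*}
q_\lambda&=f_0\,J_H(y,v)\,p_M(t+cs,y,E(v),\lambda\xi)\,\overline{p_H(s,y,v,\lambda\eta)},\\
\Phi&=t-(t+cs)|\xi|+s|\eta|+\langle E(v),\xi\rangle-\langle v,\eta\rangle .
\end{align*}
Collecting the coefficients of $t$, $s$ and $v$ gives the identity on which the proof rests:
\begin{equation}\label{PAIR}
\Phi=z\cdot\Theta_v(\xi,\eta),\qquad \Theta_v(\xi,\eta):=\big(1-|\xi|,\ |\eta|-c|\xi|,\ L(v)^T\xi-\eta\big).
\end{equation}

\subsection{The frequency cutoff}
The zero set of $\Theta_0$ is the compact set
$$Z=\{(\xi,\eta):\ \eta=\xi',\ |\xi'|=c,\ |\xi''|=\sqrt{1-c^2}\}.$$
Since $0<c<1$, it lies in the open set $W=\{\eta\ne0,\ \xi''\ne0\}$. On $W$ the functions $\xi'-\eta$, $|\eta|$, $|\xi|$ have independent differentials. Indeed, in the coordinates $(\xi'-\eta,\eta,\xi'')$ their Jacobian is block triangular, with $\partial_\eta|\eta|\ne0$ and $\partial_{\xi''}|\xi|\ne0$. So $\Theta_0:W\to\R^{d+2}$ is a submersion. Fix a real $\chi\in C_0^\infty(W)$ equal to $1$ near $Z$.

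On $\supp(1-\chi)$ we have $|\Theta_0|\gtrsim1+|\xi|+|\eta|$, because $\Theta_0$ has no zeros there and its first two components control $|\xi|+|\eta|$ at infinity. Moreover,
$$\nabla_z\Phi=\big(1-|\xi|,\ |\eta|-c|\xi|,\ dE(v)^T\xi-\eta\big)=\Theta_0+O(|v||\xi|).$$
We now fix $\delta$ so small that \eqref{PAR} applies on $\supp f_0$ and that, for $|v|\le\delta$,
\begin{enumerate}
\item[(a)] $|\nabla_z\Phi|\gtrsim1+|\xi|+|\eta|$ on $\supp(1-\chi)$;
\item[(b)] $\Theta_v$ is a submersion near $\supp\chi$.
\end{enumerate}
Every $z$-derivative of $\Phi$ is $O(1+|\xi|+|\eta|)$, and every $z$-derivative of $q_\lambda$ is bounded. By (a) and integration by parts, the $z$-integral in \eqref{OSC} is $O\big(\lambda^{-N}(1+|\xi|+|\eta|)^{-N}\big)$ on $\supp(1-\chi)$, for every $N$. Thus we may replace $q_\lambda$ by $\chi q_\lambda$ in \eqref{OSC}.

\subsection{Fourier inversion}
By (b), we can integrate over the fibers of $\Theta_v$. Define $F_\lambda$ by
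$$F_\lambda(z,\theta)\,d\theta:=(\Theta_v)_*\big(\chi q_\lambda\,d\xi\,d\eta\big).$$
In local coordinates in which $\Theta_v$ is a projection, this amounts to multiplying by a positive Jacobian and integrating out the remaining $n-2$ variables. It therefore preserves real functions and bounded subsets of $C_0^\infty$. On $\supp\chi$, both $|\xi|$ and $|\eta|$ are bounded above and below. So \eqref{AMP} shows that $\chi q_\lambda$ and $\lambda\im(\chi q_\lambda)$ are bounded in $C_0^\infty$ for $\lambda\ge1$. Consequently,
\begin{equation}\label{BDD}
F_\lambda\ \text{ and }\ \lambda\im F_\lambda\ \text{ are bounded in }C_0^\infty(\R^{d+2}\times\R^{d+2}).
\end{equation}
By \eqref{PAIR}, the two inner integrals in \eqref{OSC} have become $\iint e^{i\lambda z\cdot\theta}F_\lambda\,dz\,d\theta$.

\begin{lemma}\label{INV}
Uniformly for $F$ in a bounded subset of $C_0^\infty(\R^m\times\R^m)$,
$$\iint e^{i\lambda z\cdot\theta}F(z,\theta)\,dz\,d\theta=\Big(\frac{2\pi}{\lambda}\Big)^m\Big(F(0,0)+\frac i\lambda(\partial_z\cdot\partial_\theta F)(0,0)+O(\lambda^{-2})\Big).$$
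\end{lemma}

\begin{proof}
Let $\hat F(w,\theta)$ be the Fourier transform in $z$. The left side is $\lambda^{-m}\int\hat F(w,-w/\lambda)\,dw$. By Taylor's formula in the second variable,
$$\hat F(w,-w/\lambda)=\hat F(w,0)-\lambda^{-1}w\cdot\partial_\theta\hat F(w,0)+O\big(\lambda^{-2}(1+|w|)^{-m-1}\big).$$
Now integrate in $w$ and apply Fourier inversion.
\end{proof}

With $m=d+2$, we obtain
\begin{equation}\label{EXP}
N^c_{\psi,\rho,H}(\lambda)=\frac{\lambda^{n-2}}{(2\pi)^n}\int_H\Big(F_\lambda(0,0)+\frac i\lambda(\partial_z\cdot\partial_\theta F_\lambda)(0,0)\Big)dV_H+O(\lambda^{n-4}).
\end{equation}

\subsection{The principal and sub-principal terms}
To compute $F_\lambda(0,0)$, use the coordinates
$$\xi=\big(ru,\ \sqrt{R^2-r^2}\,\nu\big),\qquad \eta=\xi'-\sigma,\qquad (u,\nu)\in\Ss^{d-1}\times\Ss^{n-d-1}.$$
In these coordinates $\Theta_0=(1-R,\ |ru-\sigma|-cR,\ \sigma)$ and
$$d\xi\,d\eta=r^{d-1}(R^2-r^2)^{\frac{n-d-2}{2}}R\;dR\,dr\,d\sigma\,du\,d\nu .$$
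On $Z=\{R=1,\ r=c,\ \sigma=0\}$, the Jacobian determinant of $\Theta_0$ in $(R,r,\sigma)$ has absolute value $1$. Comparing with \eqref{omega}, we find
\begin{equation}\label{LEAD}
\frac1{(2\pi)^{n}}\int_HF_\lambda(0,0)\,dV_H=\int_{S^c_HM}q_\lambda\big|_{z=0,\ \eta=\xi'}\;d\omega .
\end{equation}
By \eqref{AMP}, $q_\lambda=\hat\psi(0)$ at $z=0$, so \eqref{LEAD} equals $\Omega\,\hat\psi(0)$.

Finally, take real parts in \eqref{EXP}. The left side is real. The real part of the second term in the integrand is $-\lambda^{-1}(\partial_z\cdot\partial_\theta\im F_\lambda)(0,0)$, which is $O(\lambda^{-2})$ by \eqref{BDD}. This proves Theorem \ref{smooth}. \qed

\section{Proof of Theorem \ref{main}}\label{TAUBSECT}

We need the simplest Fourier Tauberian lemma, and include its standard proof.

\begin{lemma}\label{TAUB}
Let $\psi\in\bcal$ be non-negative and let $\rho$ be a mollifier. If $N^c_{\psi,\rho,H}(\lambda)=O(\lambda^{n-2})$, then
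$$N^c_{\psi,H}(\lambda)=\int_1^\lambda N^c_{\psi,\rho,H}(u)\,du+O(\lambda^{n-2}).$$
\end{lemma}

\begin{proof}
The function $N=N^c_{\psi,H}$ is non-decreasing and vanishes on $(-\infty,0)$. Since $\rho\ge0$ and $\rho(0)>0$, the bound on $\rho*dN$ gives $N(u+1)-N(u)\le C(1+|u|)^{n-2}$ for all $u$. Hence
$$|N(\lambda)-N(\lambda-u)|\le C(1+|u|)^{n-1}\lambda^{n-2},\qquad \lambda\ge1 .$$
Integration against $\rho(u)\,du$ gives $N=\rho*N+O(\lambda^{n-2})$. The lemma follows, because $(\rho*N)'=N^c_{\psi,\rho,H}$ and $n\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose $\rho$ as in Theorem \ref{smooth}. By Lemma \ref{TAUB},
$$N^c_{\psi,H}(\lambda)=\int_1^\lambda\big(\Omega\,\hat\psi(0)\,u^{n-2}+O(u^{n-4})\big)\,du+O(\lambda^{n-2}).$$
Since $\int_1^\lambda u^{n-4}du=O(\lambda^{n-2})$ for every $n\ge2$, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{SHARPSECT}

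\subsection{Microlocal cutoffs}
Let $B$ be a classical pseudodifferential operator of order $0$ on $M$, with principal symbol $b$ and microsupport $\WF(B)$. Put $a^B_{jk}:=\int_H(B\phi_j)\overline{e_k}\,dV_H$.

\begin{lemma}\label{CUT}
Let $\psi\in\bcal$. Let $\rho$ be a mollifier with $\supp\hat\rho$ small enough, depending on $\psi$ and $B$, and write $w_{jk}=\rho(\lambda-\lambda_j)\psi(\mu_k-c\lambda_j)$.
\begin{enumerate}
\item[(i)] If $\WF(B)$ contains no initial direction of a $(c,s,0)$ bi-angle with $s\in\supp\hat\psi$, then $\sum w_{jk}\,a_{jk}\overline{a^B_{jk}}=O(\lambda^{-\infty})$.
\item[(ii)] If $\psi$ is admissible, then $\sum w_{jk}|a^B_{jk}|^2=\hat\psi(0)\,\lambda^{n-2}\int|b|^2d\omega+O(\lambda^{n-3})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sum is given by \eqref{TRACE} with $U_M(t)$ replaced by $U_M(t)B^*$. The kernel of this operator satisfies \eqref{WFU} with the further condition $(y,\xi)\in\WF(B)$. By compactness, the hypothesis persists for $(c,s,t)$ bi-angles with $|t|$ small. The proof of Lemma \ref{WFLEM} now gives the bound.

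(ii) Replace $U_M(t)$ by $BU_M(t)B^*$. Composition with pseudodifferential operators of order $0$ preserves the class of Lagrangian distributions to which $U_M$ belongs, and every member of the class can be written with the same non-degenerate phase \cite[Theorem 25.2.3 and Proposition 25.1.5]{HoIV}. So the new kernel satisfies \eqref{WFU}, and has the form \eqref{PAR} with some amplitude $p\in S^0$. At $t=0$ this formula represents $BB^*$, whence
$$p(0,y,0,\xi)=|b(y,\xi)|^2+O(|\xi|^{-1}).$$
Of the three properties \eqref{AMP}, only the first was needed for \eqref{EXP} and \eqref{LEAD}. These two formulae give the claim.
\end{proof}

\subsection{Majorants}
Fix an admissible mollifier $\rho_0$, and put $C_0=\big(\int_{-1}^1\rho_0\big)^{-1}$. For an even Schwartz function $h$, define
$$h^\sharp(u):=\sup_{|u'-u|\le1}|h(u')|,\qquad h^+:=C_0\,\rho_0*h^\sharp .$$
Then $h^+\in\bcal$, and it is admissible because its Fourier transform is supported in $\supp\hat\rho_0$. Directly from the definition,
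\begin{equation}\label{MAJ}
|h|\le h^+,\qquad \int h^+\le C\sup_u\,(1+u^2)|h(u)| .
\end{equation}

\subsection{Test functions with large Fourier support}

\begin{proposition}\label{LARGE}
Under the hypothesis of Theorem \ref{sharp}, every non-negative $\psi\in\bcal$ satisfies
\begin{equation}\label{LIM}
\lim_{\lambda\to\infty}\lambda^{1-n}N^c_{\psi,H}(\lambda)=\frac{\Omega}{n-1}\int\psi .
\end{equation}
\end{proposition}

\begin{proof}
Using an even cutoff in $s$, write $\psi=\psi_0+\psi_1$ in $\bcal$, where $\psi_0$ is admissible and $\hat\psi_1=0$ near $0$. The initial directions of the $(c,s,0)$ bi-angles with $s\in\supp\hat\psi_1$ form a compact set $Y\subset S^c_HM$, and $\omega(Y)=0$ by hypothesis. Given $\alpha>0$, we can therefore choose $B$ with
$$\WF(I-B)\cap Y=\emptyset,\qquad\int|b|^2d\omega\le\alpha^2 .$$
Then choose a mollifier $\rho$ with $\supp\hat\rho$ small enough for the applications of Theorem \ref{smooth} and Lemma \ref{CUT} below. Lemma \ref{CUT}(i), applied to $I-B$, gives
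$$N^c_{\psi_1,\rho,H}(\lambda)=\sum_{j,k}\rho(\lambda-\lambda_j)\,\psi_1(\mu_k-c\lambda_j)\,a_{jk}\overline{a^B_{jk}}+O(\lambda^{-\infty}).$$
Bound $|\psi_1|$ by $\psi_1^+$ and use the Cauchy-Schwarz inequality. The two resulting sums are evaluated by Theorem \ref{smooth} and Lemma \ref{CUT}(ii), so that
$$\limsup_{\lambda\to\infty}\lambda^{2-n}\,|N^c_{\psi_1,\rho,H}(\lambda)|\le C_1\alpha,\qquad C_1:=\Omega^{1/2}\int\psi_1^+ .$$
Also $\lambda^{2-n}N^c_{\psi_0,\rho,H}(\lambda)\to\Omega\,\hat\psi(0)$ by Theorem \ref{smooth}. Adding the two parts and applying Lemma \ref{TAUB} to $\psi$, we get
$$\limsup_{\lambda\to\infty}\Big|\lambda^{1-n}N^c_{\psi,H}(\lambda)-\frac{\Omega\,\hat\psi(0)}{n-1}\Big|\le C_1\alpha .$$
Neither the left side nor $C_1$ depends on $B$ or $\rho$, so we may let $\alpha\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $h\in C_0^\infty(\R)$ be even and non-negative, and let $h_T$ be its convolution with $T\rho_0(T\,\cdot)$. Then $h_T\in\bcal$, $h_T\ge0$ and $\int h_T=\int h$, and $h_T\to h$ in the Schwartz topology as $T\to\infty$. By \eqref{MAJ} and Theorem \ref{main} applied to $(h-h_T)^+$,
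$$\limsup_{\lambda\to\infty}\lambda^{1-n}\big|N^c_{h,H}(\lambda)-N^c_{h_T,H}(\lambda)\big|\le\frac{\Omega}{n-1}\int(h-h_T)^+ ,$$
and the right side tends to $0$ as $T\to\infty$. Since \eqref{LIM} holds for each $h_T$, it holds for $h$. Finally, ${\bf 1}_{[-\epsilon,\epsilon]}$ lies between two such functions $h$ whose integrals are arbitrarily close to $2\epsilon$. As $N^c_{\psi,H}$ is monotone in $\psi$, the theorem follows.
\end{proof}

\end{document}
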